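\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Id{\text{\rm Id}}
\def\f{\mathbf{f}}
\def\G{\mathbf{G}}
\def\bS{\mathbf{S}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Shadowing implies structural stability]{Shadowing implies structural stability for operators on separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every invertible operator $T$ with the shadowing property on a separable Banach space is strongly structurally stable: if $f$ is bounded and has a small Lipschitz constant, then $T+f$ is conjugate to $T$ by a homeomorphism at distance $O(\lVert f\rVert_{\sup})$ from the identity. No splitting of the space is assumed, no eigenspace needs to be complemented, and the perturbation may depend on time. Since the converse is known, shadowing and strong structural stability are equivalent on separable complex Banach spaces. As an application, we obtain the Grobman--Hartman theorem at every fixed point whose derivative is invertible and has the shadowing property.
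\end{abstract}

\keywords{Shadowing, Structural stability, Grobman--Hartman theorem, Linear dynamics}
\subjclass[2020]{Primary: 37C50, 37C20; Secondary: 47A16, 57N20.}
\maketitle

\section{Introduction}
Let $T$ be an invertible bounded operator on a Banach space $X$. It has the \emph{shadowing property} if for each $\varepsilon>0$ there is $\delta>0$ such that any sequence with
\[
\lVert y_{n+1}-Ty_n\rVert\le \delta \quad\text{for } n\in\Z
\]
satisfies $\sup_n\lVert y_n-T^nx\rVert\le\varepsilon$ for some $x\in X$. It is \emph{strongly structurally stable} if for each $\varepsilon>0$ there is $\delta>0$ such that, whenever $f\colon X\to X$ satisfies $\lVert f\rVert_{\sup}\le\delta$ and $\Lip(f)\le\delta$, there is a homeomorphism $h$ of $X$ with
\[
h\circ(T+f)=T\circ h\quad\text{and}\quad\lVert h-\Id\rVert_{\sup}\le\varepsilon .
\]
The first property concerns one approximate orbit at a time. The second asks for a one-to-one and bicontinuous matching of all orbits of two systems. A basic problem of linear dynamics is whether the first implies the second (see~\cite[Question 1.1]{MTST}).

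For diffeomorphisms of closed manifolds, Pilyugin and Tikhomirov~\cite{PT} showed that Lipschitz shadowing is equivalent to structural stability. Hyperbolic operators are strongly structurally stable by the Grobman--Hartman theorem, which is due to Palis~\cite{Palis} and Pugh~\cite{Pugh} in Banach spaces. Backes and Dragi\v cevi\'c~\cite{BD} deduced a nonautonomous form of that theorem directly from shadowing. They work with an exponential dichotomy, so that shadowing orbits are unique, and it is this uniqueness that makes their conjugacy invertible.

In infinite dimensions there are nonhyperbolic operators with the shadowing property~\cite{BCDMP}, and for them uniqueness fails. Bernardes and Messaoudi~\cite{BM1,BM2} nevertheless proved strong structural stability for all generalized hyperbolic operators, and Bayart~\cite{Bay} showed that it is equivalent to shadowing for weighted shifts. See~\cite{Tik} for nonlinear analogues. However, shadowing does not imply generalized hyperbolicity~\cite{MTST,Pit}.

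Two recent results come closest to the general problem. Messaoudi, Tofanin Neto, Saavedra and Tsokanos~\cite{MTST} proved that strong structural stability implies shadowing. They obtained the converse when $\ker(T-\lambda)$ is complemented for every $\lvert\lambda\rvert=1$, in particular on Hilbert spaces. Dragi\v cevi\'c and Pituk~\cite{DP} proved that shadowing always implies topological stability. This gives a continuous solution $h$ of the conjugacy equation, but not an invertible one.

In this paper we solve the problem for all separable spaces: \emph{every invertible operator with the shadowing property on a separable Banach space is strongly structurally stable} (Theorem~\ref{main}). The result is new already on $l^p$ for $1<p<\infty$, $p\ne2$.

The conjugacies in~\cite{BM2,MTST} come from a bounded \emph{linear} right inverse of the operator $(x_n)\mapsto(x_{n+1}-Tx_n)$, while shadowing only says that this operator is onto. One can still turn an approximate orbit into an orbit by successive corrections, but each correction involves a choice, and the limit forgets these choices. Our idea is to record them in the orbit itself. Before each correction we displace the approximate orbit along homoclinic orbits of $T$. The displacements are designed so that all choices can be recovered from the limit by the contraction principle. This parametrizes the orbits of $T+f$ by a space that does not depend on $f$. The strategy of adding a Hilbert space factor and then absorbing it is inspired by Toru\'nczyk's work in infinite-dimensional topology~\cite{Tor1,Tor2}.

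Section~\ref{Prel} collects the topological tools. In Section~\ref{MR} we construct the homoclinic orbits and the recording device and then prove the main theorem. Section~\ref{App} is devoted to applications.

\section{Preliminaries}\label{Prel}
\subsection{Notation and classical results}
Banach spaces are real unless stated otherwise; a complex space is regarded as a real one. We write $B_E$ for the \emph{open} unit ball of $E$, and we put $H=l^2$, $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. For $r\in\R$, let $r_\pm=\max\{\pm r,0\}$ and let $[r]_a^b$ be the point of $[a,b]$ nearest to $r$. Products, inequalities and lattice operations for scalar sequences are taken coordinatewise. Countable products of spaces always carry the \emph{product topology}, and $\lVert\cdot\rVert_\infty$ is the supremum of the norms of the coordinates.

We use the following facts (see~\cite{BL,BP}).
\begin{enumerate}
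\item (Bartle--Graves) A bounded linear surjection between Banach spaces has a continuous right inverse $\sigma$ with $\lVert\sigma(y)\rVert\le C\lVert y\rVert$ for some $C$.
\item (Anderson--Kadec) Every separable infinite-dimensional Fr\'echet space is homeomorphic to $H$.
\item For every separable Banach space $V$, some bounded linear operator $l^1\to V$ maps $B_{l^1}$ onto $B_V$.
\end{enumerate}

\subsection{Stably trivial maps}
We call a continuous map $p\colon A\to B$ of metrizable spaces \emph{trivial} if it is the first component of a homeomorphism $A\to B\times H$. We call it \emph{stably trivial} if the map $A\times H\to B$, $(a,x)\mapsto p(a)$, is trivial. Homeomorphisms are stably trivial. So are compositions, finite products and pullbacks of stably trivial maps.

For $O\subset B\times Z$ we write $O_b=\{z:(b,z)\in O\}$. We say that $O$ is \emph{fibrewise contractible} if there is a continuous section $g(b)\in O_b$ and a fibre-preserving homotopy in $O$ from the identity to $(b,z)\mapsto(b,g(b))$. If $Z$ is convex and $O$ is open with nonempty convex fibres, then a partition of unity provides a continuous section, and $O$ is fibrewise contractible.

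The next lemma is a simple fibrewise case of Toru\'nczyk's factor theorem~\cite{Tor1} (compare~\cite{TW}). We give a direct proof.

\begin{lemma}\label{open}
Let $B$ be metrizable and let $Z$ be homeomorphic to a separable Banach space. If $O\subset B\times Z$ is open and fibrewise contractible, then the projection $O\to B$ is stably trivial.
\end{lemma}

\begin{proof}
We may assume that $Z$ is a Banach space. Give $B\times Z$ a sum metric, and let $D(b,x)$ be the minimum of $1$ and the distance from $(b,x)$ to the complement of $O$. For $\lambda>0$, define $r_\lambda(b,x)\in O_b$ by running the contraction up to time $[2-2D(b,x)/\lambda]_0^1$ if $(b,x)\in O$, and by $r_\lambda(b,x)=g(b)$ otherwise. This is continuous in $(\lambda,b,x)$, and $r_\lambda(b,x)=x$ when $D(b,x)\ge\lambda$. From now on we omit $b$ from $D$ and $r_\lambda$.

Given $(b,(x_k))\in B\times Z^{\N}$, put $y_0=g(b)$ and, for $k\ge1$,
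\[
\lambda_k=\min\Big\{\frac1k,\frac{D(y_{k-1})}2\Big\},\qquad y_k=r_{\lambda_k}(x_k),\qquad z_k=\frac{x_k-y_{k-1}}{D(y_{k-1})}.
\]
Solving recursively for $x_k$, we see that $(b,(x_k))\mapsto(b,(z_k))$ is a homeomorphism of $B\times Z^{\N}$. We claim that $(z_k)\in l^1(Z)$ if and only if $(x_{k+1}-x_k)\in l^1(Z)$ and $\lim x_k\in O_b$.

Suppose that $\sum_{k\ge m}\lVert z_k\rVert\le1/2$. For $k\ge m$ we have $D(x_k)\ge(1-\lVert z_k\rVert)D(y_{k-1})\ge\lambda_k$. Hence $y_k=x_k$ and
\begin{equation}\label{tail1}
\lVert x_{k+1}-x_k\rVert\le\lVert z_{k+1}\rVert .
\end{equation}
Moreover, $D(x_k)\ge D(y_{m-1})/2$ for $k\ge m$, so $\lim x_k\in O_b$. Conversely, if $\lim x_k\in O_b$, there are $m$ and $\gamma$ with $D(x_k)\ge\gamma\ge1/k$ for $k\ge m$. For these $k$ we have $y_k=x_k$ and
\begin{equation}\label{tail2}
\lVert z_{k+1}\rVert\le\gamma^{-1}\lVert x_{k+1}-x_k\rVert .
\end{equation}
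This proves the claim.

Therefore $(b,(z_k))\mapsto((b,\lim x_k),(x_{k+1}-x_k))$ is a bijection $B\times l^1(Z)\to O\times l^1(Z)$ over $B$. The numbers $m$ and $\gamma$ can be chosen locally uniformly. Convergence in $l^1(Z)$ is coordinatewise convergence with uniformly small tails, so \eqref{tail1} and~\eqref{tail2} show that this bijection is a homeomorphism. Finally, $l^1(Z)\times H$ is homeomorphic to $H$.
\end{proof}

\begin{lemma}\label{linear}
If $q$ is a bounded linear surjection from a separable Banach space $E$ onto a Banach space, then $q\colon B_E\to q(B_E)$ is stably trivial.
\end{lemma}

\begin{proof}
Let $\sigma$ be a continuous right inverse of $q$. The map $x\mapsto(qx,x-\sigma(qx))$ identifies $B_E$ with an open subset of $q(B_E)\times\ker q$ with nonempty convex fibres. Apply Lemma~\ref{open}.
\end{proof}

\subsection{Radial maps}
Let $N$ be a bounded open convex neighbourhood of $0$ in a Banach space $V$, and let $\mu$ be its Minkowski functional. Since $\mu$ is Lipschitz and comparable to the norm, the radial map $b\mapsto\lVert b\rVert b/\mu(b)$, $0\mapsto0$, is a bi-Lipschitz homeomorphism $B_V\to N$. Its constants depend only on the radii of two balls centred at $0$, one contained in $N$ and one containing $N$. We need a version with parameters.

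\begin{lemma}\label{radial}
Let $\Delta\colon V\to X$ be a bounded linear operator and let $r>0$. For $p\in X$ set
\[
N_r(p)=\{v\in V:\lVert v\rVert<2,\ \lVert\Delta v-p\rVert<r\}.
\]
For $\lVert o\rVert\le1$ and $\lVert\Delta o-p\rVert\le r/2$ there are homeomorphisms $R_r(o,p,\cdot)\colon B_V\to N_r(p)$ such that $R_r$ is Lipschitz in all three variables and the inverses are jointly continuous.
\end{lemma}

\begin{proof}
Let $\mu$ be the Minkowski functional of $N_r(p)-o$, and put $R_r(o,p,b)=o+\lVert b\rVert b/\mu(b)$. The set $N_r(p)-o$ lies in $3B_V$ and contains a ball about $0$ whose radius depends only on $r$ and $\lVert\Delta\rVert$. It remains to compare $\mu$ with the functional $\mu'$ of a second pair $(o',p')$. Put $q=p-\Delta o$, $q'=p'-\Delta o'$ and $\gamma=\max\{\lVert o-o'\rVert,2\lVert q-q'\rVert/r\}$. If $o+w\in N_r(p)$, then
\[
\lVert w+(1+\gamma)o'\rVert<2+2\gamma\quad\text{and}\quad\lVert\Delta w-(1+\gamma)q'\rVert<r+\gamma r .
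\]
Thus $\mu'\le(1+\gamma)\mu$, and by symmetry $\mu\le(1+\gamma)\mu'$. Both assertions follow.
\end{proof}

\subsection{A fixed point theorem}
All our fixed point arguments use the following form of the contraction principle.

\begin{lemma}\label{fpt}
Let $Z$ be a countable product of nonempty complete metric spaces with uniformly bounded diameters, and let $P$ be a topological space. Let $A\colon P\times Z\to Z$ be continuous. Suppose that the maps $A(p,\cdot)$ have a common Lipschitz constant less than $1$ for the supremum metric. Then $A(p,\cdot)$ has a unique fixed point, and this point depends continuously on $p$.
\end{lemma}

\begin{proof}
The iterates of a given point of $Z$ are continuous functions of $p$, and they converge in the supremum metric, uniformly in $p$.
\end{proof}

\section{Main results}\label{MR}

\subsection{Setup}\label{setup}
Throughout this section, $X\neq\{0\}$ is a separable Banach space and $T$ is an invertible bounded operator on $X$ with the shadowing property. We define $L\colon X^{\Z}\to X^{\Z}$ by
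\[
(Lx)_n=x_{n+1}-Tx_n .
\]
If $z$ is a bounded sequence, then a small multiple of any solution of $Ly=z$ is shadowed by an orbit. Subtracting this orbit shows that $L$ maps $l^\infty(\Z,X)$ onto itself.

As in~\cite{DP}, this gives exponentially decaying solutions. Indeed, surjective operators form an open set, so for some small $\alpha>0$ the operator
\[
x\mapsto\big(e^{2\alpha(\lvert n\rvert-\lvert n+1\rvert)}x_{n+1}-Tx_n\big)_{n}
\]
is also onto $l^\infty(\Z,X)$. Hence, for every $\zeta\in X$, the equation $(Lv)_n=\one_{n=0}\,\zeta$ has a solution with $\lVert v_n\rVert=O(e^{-2\alpha\lvert n\rvert})$. Consider the separable Banach space
\[
V=\Big\{v\in X^{\Z}:\ \sum_ne^{\alpha\lvert n\rvert}\lVert v_n\rVert<\infty,\ (Lv)_n=0\text{ for }n\ne0\Big\}
\]
with the weighted sum as its norm. We have shown that the operator $\Delta\colon V\to X$, $\Delta v=(Lv)_0$, is onto. After multiplying the norm of $V$ by a constant, we may fix a continuous right inverse $\sigma$ of $\Delta$ with $\lVert\sigma(\zeta)\rVert\le\lVert\zeta\rVert$.

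For a bounded sequence $v=(v_m)_{m\in\Z}$ of elements of $V$ we put
\begin{equation}\label{green}
(\G v)_n=\sum_m(v_m)_{n-m},\qquad\text{so that}\qquad(L\G v)_n=\Delta v_n .
\end{equation}
The operator $\G$ is bounded for $\lVert\cdot\rVert_\infty$. On $\lVert\cdot\rVert_\infty$-bounded sets it is continuous for the product topologies.

\subsection{Lemmata}
Our first lemma says that if $L$ has no summable linear right inverse, then $T$ has infinitely many independent homoclinic orbits.

\begin{lemma}\label{alt}
At least one of the following statements holds.
\begin{enumerate}
\item[(i)] There are operators $\Gamma_n$ on $X$ with $\sum_{n\in\Z}\lVert\Gamma_n\rVert<\infty$ and $\Gamma_{n+1}-T\Gamma_n=\one_{n=0}\,\Id$.
\item[(ii)] There are bounded operators $S\colon l^1\to X$ and $Q\colon X\to c_0$ such that $\sum_{n\in\Z}\lVert T^nS\rVert<\infty$, $QS$ is the inclusion $l^1\subset c_0$, and $QT^nS=0$ for $n\ne0$.
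\end{enumerate}
\end{lemma}

\begin{proof}
Extend $T$ to the complexification of $X$. For $v\in V$ and $\lvert\lambda\rvert=1$ we have $(\lambda-T)\sum_n\lambda^{-n}v_n=\Delta v$, so $\lambda-T$ is onto. The index of a semi-Fredholm operator is locally constant~\cite[Chapter IV, \S5]{Kato}. Hence the spaces $\ker(\lambda-T)$, $\lvert\lambda\rvert=1$, are either all finite-dimensional or all infinite-dimensional.

In the first case, each $\mu-T$ with $\lvert\mu\rvert=1$ has a bounded linear right inverse $R$. For $\lambda$ near $\mu$, the operator $R(\Id+(\lambda-\mu)R)^{-1}$ is a right inverse of $\lambda-T$. A smooth partition of unity gives a smooth family of right inverses $\sum_n\lambda^{-n}R_n$ on the unit circle. Then $\sum_n\lVert R_n\rVert<\infty$ and $R_{n+1}-TR_n=\one_{n=0}\,\Id$, so (i) holds with $\Gamma_nx=\operatorname{Re}R_nx$.

From now on assume that the kernels are infinite-dimensional.

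\emph{Step 1: an ideal.} Let $\mathcal A$ be the real Banach algebra of series $a(\lambda)=\sum_na_n\lambda^{-n}$ with real coefficients and $\lVert a\rVert=\sum_n(1+\lvert n\rvert)^2\lvert a_n\rvert<\infty$. By the Wiener--Gelfand lemma, an element of $\mathcal A$ with no zero on the unit circle is invertible. Let $Y$ be the Banach space of all $x\in X$ with $\lVert x\rVert_Y=\sum_n(1+\lvert n\rvert)^2\lVert T^nx\rVert<\infty$. For $x\in Y$, $\varphi\in X^*$ and $a\in\mathcal A$ put
\[
\hat x(\lambda)=\sum_n\lambda^{-n}T^nx,\qquad\langle\varphi,x\rangle=\varphi\circ\hat x\in\mathcal A,\qquad a\cdot x=\sum_na_nT^{-n}x .
\]
Then $\lVert a\cdot x\rVert_Y\le\lVert a\rVert\lVert x\rVert_Y$ and $\langle\varphi,a\cdot x\rangle=a\langle\varphi,x\rangle$.

A \emph{test} consists of finite sets $Z\subset X$, $Z'\subset X^*$ and a number $\eta>0$. A pair $(x,\varphi)\in Y\times X^*$ \emph{passes} the test if $\varphi|_Z=0$ and $\lVert\langle\psi,x\rangle\rVert<\eta$ for all $\psi\in Z'$. Tests are directed by enlarging $Z,Z'$ and decreasing $\eta$. Let $\mathcal I$ be the set of all $a\in\mathcal A$ for which there is $C$ such that every test is passed by a pair with
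\[
\lVert x\rVert_Y\le C,\qquad\lVert\varphi\rVert\le C,\qquad\lVert\langle\varphi,x\rangle-a\rVert<\eta .
\]
Given finitely many pairs $(x_i,\varphi_i)$, we can require in addition that all $\langle\varphi_i,x\rangle$ and $\langle\varphi,x_i\rangle$ be as small as we wish. It suffices to decrease $\eta$, to add the $\varphi_i$ to $Z'$, and to add the vectors $T^nx_i$ with $\lvert n\rvert\le N$ to $Z$, where $N$ is large. By adding pairs chosen in this way, we see that $\mathcal I$ is closed under sums. It is also closed under multiplication by $\mathcal A$, so it is an ideal.

\emph{Step 2: $1\in\mathcal I$.} Fix $\mu$ with $\lvert\mu\rvert=1$ and let
\[
\mathcal K=\{x\in X:\lVert T^nx\rVert\le e^{-\alpha\lvert n\rvert}\text{ for all }n\in\Z\}.
\]
For $u$ in the unit ball of $\ker(\mu-T)$, put $v=\sigma(\operatorname{Re}u)+i\sigma(\operatorname{Im}u)$ and $y_n=\one_{n=0}\,u-v_{n+1}+\mu v_n$. A direct computation gives $Ly=0$ and $\sum_n\mu^{-n}y_n=u$. Thus $u=\widehat{y_0}(\mu)$, where $y_0$ lies in a fixed multiple of $\mathcal K+i\mathcal K$. The unit ball of $\ker(\mu-T)$ is not totally bounded. Hence, for one of the maps $Ax=\operatorname{Re}\hat x(\mu)$ or $Ax=\operatorname{Im}\hat x(\mu)$, the bounded set $A(\mathcal K)$ is not totally bounded. So there is $\gamma>0$ such that $A(\mathcal K)$ does not lie within distance $\gamma$ of any finite-dimensional subspace.

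Given a test, choose $x_1,x_2,\ldots\in\mathcal K$ so that $Ax_j$ is at distance more than $\gamma$ from the span of $Z\cup\{Ax_1,\ldots,Ax_{j-1}\}$. The set
\[
\mathcal B=\{a\in\mathcal A:\lvert a_n\rvert\le2e^{-\alpha\lvert n\rvert}\text{ for all }n\}
\]
is compact. Hence there are $i<j$ such that $x=x_j-x_i$ satisfies $\lVert\langle\psi,x\rangle\rVert<\eta$ for all $\psi\in Z'$. The Hahn--Banach theorem gives $\varphi$ with $\lVert\varphi\rVert=1$, $\varphi|_Z=0$ and $\varphi(Ax)\ge\gamma$. The pair $(x,\varphi)$ passes the test, $\langle\varphi,x\rangle\in\mathcal B$, and $\lvert\langle\varphi,x\rangle(\mu)\rvert\ge\gamma$. Any cluster point $a$ of the net $\langle\varphi,x\rangle$, indexed by tests, belongs to $\mathcal I$ and satisfies $a(\mu)\ne0$.

By compactness of the circle, finitely many elements $a^{(j)}\in\mathcal I$ have no common zero on it. Then $\sum_ja^{(j)}(1/\lambda)a^{(j)}(\lambda)=\sum_j\lvert a^{(j)}(\lambda)\rvert^2$ is an invertible element of $\mathcal I$.

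\emph{Step 3.} By Steps 1 and 2 we can choose inductively a bounded sequence of pairs $(x_j,\varphi_j)\in Y\times X^*$ such that $\varphi_j$ vanishes on the first $j$ terms of a fixed dense sequence in $X$, and
\[
\sum_{i,j}\lVert\langle\varphi_i,x_j\rangle-\one_{i=j}\rVert\le1/2 .
\]
Then $Qx=(\varphi_j(x))_j$ defines a bounded operator $X\to c_0$. The matrix $(\langle\varphi_i,x_j\rangle)$ acts on $l^1(\mathcal A)$ and has an inverse of norm at most $2$. Let $(a_{jk})_j$ be the preimage of the $k$-th unit vector, and put $e_k=\sum_ja_{jk}\cdot x_j$. The vectors $e_k$ are bounded in $Y$, and $\langle\varphi_i,e_k\rangle=\one_{i=k}$. Hence (ii) holds with $S\pi=\sum_k\pi_ke_k$, since $\lVert T^nS\rVert=O((1+\lvert n\rvert)^{-2})$.
\end{proof}

The rest of this subsection does not involve $T$. Its aim is Proposition~\ref{code}, which is the recording device described in the Introduction. We begin with four Lipschitz maps that are stably trivial. Let $\Omega=\{-1,1\}^{\N}$ be the Cantor set, and put
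\[
I=(-1,1),\qquad W=B_{c_0},\qquad U=\{u\in C(\Omega):0<u<1\}.
\]
The spaces $W$, $U$ and $I^{\N}$ are homeomorphic to $H$. By splitting $\N$ and $\Omega$, we can identify $W$ and $U$ isometrically with any of their finite powers, equipped with the maximum metric.

\begin{lemma}\label{cover}
There is a Lipschitz trivial map $\Psi\colon U\to B_V$.
\end{lemma}

\begin{proof}
Define $q\colon C(\Omega)\to l^2$ by $qu=(\int u(\omega)\omega_j\,d\omega)_j$, where $d\omega$ is the uniform probability measure. By Khintchine's inequality $q^*$ is bounded below, so $q$ is onto. Consider the composition
\[
U\to B_{C(\Omega)}\to q(B_{C(\Omega)})\to B_{l^2}\to B_{l^1}\to B_V .
\]
The arrows are $u\mapsto2u-1$, the map $q$, an inverse radial map, the Mazur homeomorphism $(x_j)\mapsto(x_j\lvert x_j\rvert)$, and a linear quotient map. Each is Lipschitz and, by Lemma~\ref{linear}, stably trivial. Precomposing with the projection $U=U\times U\to U$ gives a trivial map.
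\end{proof}

Let $\Omega_1=\Omega,\Omega_2,\ldots$ be all the nonempty clopen subsets of $\Omega$. For $w\in\overline W$, put $\tilde w_1=(1+w_1)/2$ and $\tilde w_j=w_j$ for $j\ge2$, and define
\[
J(w)=\sup_j\tilde w_j\one_{\Omega_j}.
\]
Since $\tilde w_1\ge0$ and $\tilde w_j\to0$, the finite maxima converge uniformly. Thus $J\colon\overline W\to\overline U$ is a $1$-Lipschitz map. It satisfies $J(W)\subset U$ and $J(w\vee w')=J(w)\vee J(w')$.

\begin{lemma}\label{mapU}
The map $W\times U\to U$, $(w,u')\mapsto\frac12(J(w)+u')$, is stably trivial.
\end{lemma}

\begin{proof}
Up to a homeomorphism of its domain, this map is the projection to $U$ of the open set
\[
O=\{(u,w)\in U\times W:2u-1<J(w)<2u\}.
\]
For real $\kappa\ge2$, define $w(u,\kappa)\in W$ by $\tilde w_j=(1-j/\kappa)_+\min\{1,2\min_{\Omega_j}u\}$. The function $J(w(u,\kappa))$ is smaller than $2u$. As $\kappa\to\infty$, it increases pointwise to $\min\{1,2u\}$, which exceeds $2u-1$. Since $\Omega$ is compact, the numbers $\kappa$ with $w(u,\kappa)\in O_u$ form a nonempty half-line. The condition is open in $(u,\kappa)$, so we can select $\kappa(u)$ continuously. This gives a section $g(u)=w(u,\kappa(u))$. For $w\in O_u$, the segments from $w$ to $w\vee g(u)$ and from $w\vee g(u)$ to $g(u)$ lie in $O_u$. Hence Lemma~\ref{open} applies.
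\end{proof}

Next we describe how information is read from a vector $c\in c_0$. For $r\in\R$ and $s\in[-1,1]$, let $p_r(s)$ be the median of the three numbers $s$, $[r-2]_{-1}^1$ and $[r+2]_{-1}^1$. Thus
\begin{equation}\label{play}
p_r=\Id\ \text{ if }\lvert r\rvert\le1,\qquad p_r\equiv1\ \text{ if }r\ge3,\qquad p_r\equiv-1\ \text{ if }r\le-3 .
\end{equation}
For $c\in c_0$, put $t(c)=(t_i(c))_{i\in\N}$, where
\[
t_i(c)=\lim_{m\to\infty}p_{c_m}\circ\cdots\circ p_{c_{i+1}}\circ p_{c_i}(0).
\]
This is a form of the play operator from the theory of hysteresis~\cite{KP}. By~\eqref{play} the limit exists, and $t_i(c)=0$ for large $i$. The median is odd, order-preserving and $1$-Lipschitz for the maximum norm. Hence $t\colon c_0\to\overline W$ has the same three properties.

To write information we use the following maps. For $a,z\in c_0$ and $\eta\in[-1,1]$, put
\begin{gather*}
\beta_k(z)=\Big[2z_k-2\sup_{\lvert j-k\rvert\ge2}z_j\Big]_0^1,\qquad P(a,z)=\big(7\,[a_{k+1}+4]_0^1\,\beta_k(z)\big)_{k\in\N},\\
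P_\eta(a,z)=\eta_+P(a,z)-\eta_-P(-a,z),\qquad\Pi_\eta(c,z)=P_\eta(c-P_\eta(c,z),z).
\end{gather*}
The sequence $\beta(z)$ is supported in a set of the form $\{k,k+1\}$. It follows that $P_\eta$ and $\Pi_\eta$ are bounded maps into $l^1$ which are Lipschitz in all three variables. Moreover,
\begin{equation}\label{inv}
c=a+P_\eta(a,z)\iff a=c-\Pi_\eta(c,z).
\end{equation}
Indeed, the map $a\mapsto c=a+P_\eta(a,z)$ adds a function of $a_{k+1}$ to $a_k$ and a function of $a_{k+2}$ to $a_{k+1}$, so it is a bijection. Since $c_{k+2}=a_{k+2}$, the vector $c-P_\eta(c,z)$ agrees with $a$ in positions $k+1$ and $k+2$. Therefore $\Pi_\eta(c,z)=P_\eta(a,z)$.

We put $\tau(a,z)=t(a+P(a,z))$. For real $\kappa\ge1$, let
\[
e(\kappa)=\big(\big[2-2\lvert\kappa-k\rvert\big]_0^1\big)_{k\in\N}.
\]
The map $e$ is a homeomorphism from $[1,\infty)$ onto the set of nonnegative unit vectors of $c_0$ supported in some $\{k,k+1\}$. We have $\beta(e(\kappa)/2)=e(\kappa)$. By~\eqref{play}, for each $a\in c_0$ and all large integers $k$,
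\begin{equation}\label{far}
\tau_i(a,e(k)/2)=1\quad\text{for }i\le k .
\end{equation}

\begin{lemma}\label{mono}
Let $B$ be metrizable, let $a\colon B\to c_0$ be continuous, and let $O\subset B\times W$ be open with nonempty fibres. Suppose that $z'\in O_b$ whenever $z\in O_b$, $z'\in W$ and $\tau(a(b),z')\ge\tau(a(b),z)$. Then $O\to B$ is stably trivial.
\end{lemma}

\begin{proof}
Since $t$ is order-preserving,
\begin{equation}\label{order}
\beta(z')\ge\beta(z)\implies\tau(a,z')\ge\tau(a,z).
\end{equation}
We claim that $\tau(a,e(\kappa)/2)$ is nondecreasing in $\kappa$. On $[k,k+\frac12]$ this follows from~\eqref{order}. On $[k+\frac12,k+1]$, only the $k$-th entry of $c=a+P(a,e(\kappa)/2)$ can vary. There are three cases.
\begin{itemize}
\item If $a_{k+1}\le-4$, that entry is constant.
\item If $a_{k+2}\le-3$, then $c_{k+2}\le-3$.
\item Otherwise, $c_{k+1}=a_{k+1}+7\ge3$.
\end{itemize}
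In the last two cases $t(c)$ does not depend on $c_k$, by~\eqref{play}. This proves the claim.

Suppose that $z\in W$ and $\beta(z)\ne0$. Define $\kappa(z)$ by $e(\kappa(z))=\beta(z)/\lVert\beta(z)\rVert$; it depends continuously on $z$. If $\beta_k(z)>0$, the concave function $z'\mapsto2z'_k-2\sup_{\lvert j-k\rvert\ge2}z'_j$ is at least $\beta_k(z)$ both at $z$ and at $e(\kappa(z))/2$. Hence $\beta\ge\beta(z)$ on the segment between these two points. By~\eqref{order}, this segment lies in $O_b$ whenever $z\in O_b$. On the other hand, if $z\in O_b$ and $\beta(z)=0$, then $O_b=W$.

It follows that $\{\kappa:e(\kappa)/2\in O_b\}$ is a nonempty half-line for each $b$. Select $\kappa_*(b)$ in it continuously, and put $g(b)=e(\kappa_*(b))/2$. The set $O$ is the union of the open sets
\[
O^1=\{(b,z)\in O:0\in O_b\}\quad\text{and}\quad O^2=\{(b,z)\in O:\beta(z)\ne0\}.
\]
On $O^1$ we move $z$ to $g(b)$ along a segment. On $O^2$ we move $z$ to $e(\kappa(z))/2$ along a segment, and then move $\kappa$ linearly from $\kappa(z)$ to $\kappa_*(b)$. Take the convex combination of these two homotopies given by a partition of unity subordinate to $\{O^1,O^2\}$. It stays in $O$, because $O_b=W$ wherever the first weight is nonzero. Hence Lemma~\ref{open} applies.
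\end{proof}

Let $m(w)=\sum_i2^{-i}w_i$ for $w\in c_0$, and let $\eta(s)=[4s]_{-1}^1$. Since elements of $c_0$ tend to zero, $m(\overline W)=m(W)=I$.

\begin{lemma}\label{mapWI}
The following two maps are stably trivial:
\begin{align*}
c_0\times W\times I^{\N}\times W&\to c_0\times W,&(c,z,\mathbf s,w')&\mapsto\big(c-\Pi_1(c,z),\tfrac12(t(c)_+\mathbf s+w')\big),\\
c_0\times W\times W&\to c_0\times I,&(c,z,w')&\mapsto\big(c-\Pi_{\eta(s)}(c,z),s\big),
\end{align*}
where in the second line $s=\frac14(t_1(c)+3m(w'))$.
\end{lemma}

\begin{proof}
Denote the value of the first map by $(a,w)$. By~\eqref{inv}, its domain is homeomorphic, over $c_0\times W$, to
\[
O'=\{(a,w,z,\mathbf s)\in c_0\times W\times W\times I^{\N}:\lVert2w-\tau(a,z)_+\mathbf s\rVert<1\}.
\]
Forgetting $\mathbf s$ maps $O'$ onto
\[
O=\{(a,w,z):2\lvert w_i\rvert<1+\tau_i(a,z)_+\text{ for all }i\}.
\]
Both sets are open, since $\tau(a,z)$ and $\tau(a,z)_+\mathbf s$ are continuous $c_0$-valued maps. The fibres of $O'\to O$ are convex, so this map is stably trivial by Lemma~\ref{open}. The fibres of $O\to c_0\times W$ are nonempty by~\eqref{far}, so this map is stably trivial by Lemma~\ref{mono}.

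Similarly, the domain of the second map is homeomorphic, over $c_0\times I$, to the set of all $(a,s,z,w')$ with
\[
3m(w')=4s-t_1(a+P_{\eta(s)}(a,z)).
\]
This set is a pullback of $m\colon W\to I$, which is stably trivial by Lemma~\ref{linear}, to the open set
\[
O=\{(a,s,z):\lvert4s-t_1(a+P_{\eta(s)}(a,z))\rvert<3\}.
\]
If $\lvert s\rvert<1/2$, then $O_{(a,s)}=W$. If $\lvert s\rvert\ge1/2$, then $\eta(s)$ is the sign of $s$. Since $t$ is odd, in this case
\[
O_{(a,s)}=\{z\in W:\tau_1(\eta(s)a,z)>4\lvert s\rvert-3\},
\]
which is nonempty by~\eqref{far}. Thus Lemma~\ref{mono} applies with the map $(a,s)\mapsto\eta(s)a$.
\end{proof}

We now combine these maps. Let $\mathcal C=(c_0)^{\N_0}$, with elements $c=(c^k)_{k\ge0}$. The next result says that bounded changes $\pi^k$, chosen one after another, turn any sequence $(a^k)\in\mathcal C$ into a sequence $(c^k)$ from which a prescribed message $(b^k)$ can be read in a Lipschitz way.

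\begin{proposition}\label{code}
There are $\Lambda>0$ and continuous maps $\pi^k\colon\mathcal C\to l^1$ and $b^k\colon\mathcal C\to B_V$ for $k\ge0$, and $d\colon\mathcal C\to H$, with the following properties.
\begin{enumerate}
\item[(a)] $\lVert\pi^k(c)\rVert\le\Lambda$, and the maps $\pi^k$ and $b^k$ are $\Lambda$-Lipschitz for $\lVert\cdot\rVert_\infty$.
\item[(b)] With $a^k(c)=c^k-\pi^k(c)$, the map $c\mapsto((a^k)_k,(b^k)_k,d)$ is a homeomorphism from $\mathcal C$ onto $\mathcal C\times(B_V)^{\N_0}\times H$.
\item[(c)] In the coordinates given by {\rm(b)}, $\pi^k$ depends only on $d$, on $a^0,\ldots,a^k$ and on $b^0,\ldots,b^{k-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Split $c_0=c_0\times c_0$ and $l^1=l^1\times l^1$ into odd and even coordinates. Identify $W=W^6$ and $U=U^2$. We denote the components by $c[1],c[2]$, by $w[1],\ldots,w[6]$ and by $u[1],u[2]$. For a scalar sequence $(s^k)_{k\ge0}$, put
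\[
\mathbf s^k=\big(s^{2^k(2j-1)}\big)_{j\in\N}.
\]
Each $s^l$ with $l\ge1$ occurs exactly once among the entries of the $\mathbf s^k$, and it does so for some $k<l$. Consider the system
\begin{equation}\label{system}
\begin{aligned}
u^k&=\tfrac12\big(J(w^{k+1}[1])+u^{k+1}[1]\big),\\
w^k&=\tfrac12\big(t(c^k[1])_+\,\mathbf s^k+w^{k+1}[2]\big),\\
s^k&=\tfrac14\big(t_1(c^k[2])+3m(w^{k+1}[3])\big),\qquad k\ge0.
\end{aligned}
\end{equation}

\emph{Solving the system for given $c$.} The right-hand sides define a self-map of $(\overline U\times\overline W\times[-1,1])^{\N_0}$, which is continuous jointly with $c$. Use the norm $\sup_k\max\{3\lVert u^k\rVert,4\lVert w^k\rVert,5\lvert s^k\rvert\}$. The three lines then have Lipschitz constants at most $\frac78$, $\frac9{10}$ and $\frac{15}{16}$. By Lemma~\ref{fpt} there is a unique solution, and it is continuous in $c$. It is also Lipschitz in $c$ for $\lVert\cdot\rVert_\infty$, because the right-hand sides are.

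The solution lies in $(U\times W\times I)^{\N_0}$. Indeed, $m(\overline W)=I$ gives $s^k\in I$ for all $k$. Since $t(c^k[1])$ has finite support, it follows that $w^k\in W$ for all $k$. Then $J(W)\subset U$ gives $u^k\in U$. We may therefore define
\begin{gather*}
\pi^k=\big(\Pi_1(c^k[1],w^{k+1}[4]),\ \Pi_{\eta(s^k)}(c^k[2],w^{k+1}[5])\big),\\
b^k=\Psi(u^{k+1}[2]).
\end{gather*}
These maps are continuous and satisfy (a).

\emph{Solving the system step by step.} For fixed $k$, the equations~\eqref{system} and $a^k=c^k-\pi^k$ define a map
\begin{equation}\label{step}
(c^k,\mathbf s^k,u^{k+1}[1],w^{k+1})\mapsto(a^k,u^k,w^k,s^k)
\end{equation}
from $c_0\times I^{\N}\times U\times W$ to $c_0\times U\times W\times I$. It is the product of the three maps of Lemmas~\ref{mapU} and~\ref{mapWI}, with the unused factor $w^{k+1}[6]\in W$ added to the domain. Hence it is trivial. Fix trivializations of~\eqref{step} and of $\Psi$. Let $d^k\in H$ be the fibre coordinate of the left-hand side of~\eqref{step}, and let $\tilde d^k\in H$ be that of $u^{k+1}[2]$. Put
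\[
d=\big(u^0,w^0,s^0,(d^k,\tilde d^k)_{k\ge0}\big)\in U\times W\times I\times(H\times H)^{\N_0}.
\]
We identify this last space with $H$.

Now let arbitrary data $((a^k),(b^k),d)$ be given. We construct a solution of~\eqref{system} with these data by induction on $k$. At the start of step $k$, the values $u^k,w^k,s^k$ are known. For $k=0$ they are part of $d$. For $k\ge1$, the values $u^k,w^k$ come from step $k-1$, and $s^k$ is an entry of some $\mathbf s^l$ with $l<k$. Together with $a^k$ and $d^k$, they determine a unique point on the left-hand side of~\eqref{step}, and hence $\pi^k$. After this, $b^k$ and $\tilde d^k$ determine $u^{k+1}[2]$.

Thus exactly one $c\in\mathcal C$ has the given data, and it depends continuously on them. This proves (b). The order of the construction proves (c).
\end{proof}

\subsection{Main results}
We can now prove the theorem announced in the Introduction. We allow the perturbation to depend on time.

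\begin{theorem}\label{main}
Let $T$ be an invertible bounded operator with the shadowing property on a separable Banach space $X$. Then there are $\varepsilon,K>0$ with the following property. Let $\delta>0$, and let $f_n\colon X\to X$, $n\in\Z$, satisfy
\[
\Lip(f_n)\le\varepsilon\quad\text{and}\quad\lVert f_n\rVert_{\sup}\le\delta .
\]
Then there are homeomorphisms $h_n\colon X\to X$ such that, for all $n\in\Z$,
\[
h_{n+1}\circ(T+f_n)=T\circ h_n\quad\text{and}\quad\lVert h_n-\Id\rVert_{\sup}\le K\delta .
\]
If $f_{n+N}=f_n$ for all $n$, then $h_{n+N}=h_n$ for all $n$. In particular, taking $N=1$, the operator $T$ is strongly structurally stable.
\end{theorem}

\begin{proof}
For $x\in X^{\Z}$, put $\f(x)=(f_n(x_n))_n$. Let
\[
\mathcal O(\f)=\{y\in X^{\Z}:Ly=\f(y)\}
\]
be the space of orbits. We take $\varepsilon<\lVert T^{-1}\rVert^{-1}$. Then each $T+f_n$ is a homeomorphism, so $y\mapsto y_n$ is a homeomorphism $\mathcal O(\f)\to X$. It suffices to find a homeomorphism $\mathbf h\colon\mathcal O(\f)\to\mathcal O(0)$ which satisfies $\lVert\mathbf h(y)-y\rVert_\infty\le K\delta$ and commutes with every power of the shift that preserves $(f_n)$. The maps $h_n$ are then given by $h_n(y_n)=\mathbf h(y)_n$.

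Suppose first that Lemma~\ref{alt}(i) holds. Here the argument is the known one~\cite{BM2,MTST}. The convolution $(\Gamma z)_n=\sum_m\Gamma_{n-m}z_m$ satisfies $L\Gamma z=z$ for bounded $z$. Put $\mathbf h(y)=y-\Gamma\f(y)$ and $K=\sum_n\lVert\Gamma_n\rVert$, and take $\varepsilon<1/K$. By Lemma~\ref{fpt}, the equation $z=\Gamma\f(x+z)$ has a unique solution, which is continuous in $x$. Then $x\mapsto x+z$ is the inverse of $\mathbf h$.

From now on suppose that Lemma~\ref{alt}(ii) holds. We apply $Q$ and $\Delta$ to sequences coordinatewise. For a bounded sequence $\pi\in(l^1)^{\Z}$, put $(\bS\pi)_n=\sum_mT^{n-m}S\pi_m$. The operator $\bS$ has the same continuity properties as $\G$, and
\begin{equation}\label{SQ}
L\bS\pi=0,\qquad Q\bS\pi=\pi .
\end{equation}
We will choose a small $\theta\in(0,1/3]$, and then $\varepsilon$ small in terms of $\theta$. The letter $C$ denotes constants that do not depend on $\theta$, $\varepsilon$, $\delta$ or $\f$. Put
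\[
\delta_k=2\delta\theta^{k-1},\qquad\rho_k=\delta_k/\theta,\qquad\f^0=0,\qquad\f^k=\f\ \text{ for }k\ge1 .
\]

\emph{Step 1: chains.} Consider families $(x^k,c^k,v^k)_{k\ge0}$ with $x^k\in X^{\Z}$, $c^k\in(c_0)^{\Z}$ and $v^k\in(2B_V)^{\Z}$. For each time $n$, let $c_n=(c^k_n)_{k\ge0}\in\mathcal C$. Using Proposition~\ref{code}, put $\pi^k_n=\pi^k(c_n)$ and $b^k_n=b^k(c_n)$. Put also
\[
\zeta^k=\frac{Lx^k-\f^k(x^k)}{\delta_k},\qquad\nu^k=\frac{\f^k(x^k)-\f(x^{k+1})}{\delta_k},\qquad\xi^k=\Delta v^k-\zeta^k .
\]
We call the family a \emph{chain} if, for all $k\ge0$ and $n\in\Z$,
\begin{align}
x^{k+1}&=x^k+\rho_k\bS\pi^k-\delta_k\G v^k,\label{C1}\\
c^k&=\rho_k^{-1}Qx^k+\pi^k,\label{C2}\\
\lVert\zeta^k_n\rVert&<1,\label{C3}\\
v^k_n&=R_1(0,\xi^k_n,b^k_n),\label{C4}
\end{align}
where $R_1$ is given by Lemma~\ref{radial}. Thus $x^k$ is the $k$-th approximate orbit, $v^k$ is its correction, and $\pi^k$ is the homoclinic displacement.

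We check that~\eqref{C4} makes sense. By~\eqref{green} and~\eqref{SQ}, equation~\eqref{C1} implies
\begin{equation}\label{err}
\theta\zeta^{k+1}=\zeta^k+\nu^k-\Delta v^k .
\end{equation}
Whenever~\eqref{C1} holds with $\lVert\pi^k\rVert_\infty\le\Lambda$ and $\lVert v^k\rVert_\infty\le2$, we also have
\begin{equation}\label{noise}
\lVert\nu^k\rVert_\infty\le\theta/2 .
\end{equation}
For $k=0$ this follows from $\delta/\delta_0=\theta/2$. For $k\ge1$ the left-hand side is at most $C\varepsilon/\theta$, and we take $\varepsilon$ small. Consequently, \eqref{C1} and~\eqref{C3} give $\lVert\xi^k\rVert_\infty=\lVert\nu^k-\theta\zeta^{k+1}\rVert_\infty\le1/2$, as Lemma~\ref{radial} requires.

Let $\mathcal X(\f)$ be the space of chains, with the product topology. We parametrize it in two ways.

\emph{Step 2: a chain is determined by its limit.} By~\eqref{C1} and~\eqref{C3}, the sequences $x^k$ of a chain converge uniformly to some $y\in\mathcal O(\f)$, and
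\begin{equation}\label{back1}
x^k=y+\sum_{l\ge k}(\delta_l\G v^l-\rho_l\bS\pi^l).
\end{equation}
In particular, $y$ depends continuously on the chain, and
\begin{equation}\label{dist}
\lVert x^0-y\rVert_\infty\le C\theta^{-2}\delta .
\end{equation}
We claim that the resulting map $\mathcal X(\f)\to\mathcal O(\f)$ is a homeomorphism.

Assume that $y\in\mathcal O(\f)$ and that~\eqref{back1} holds. By~\eqref{SQ}, condition~\eqref{C2} is then equivalent to
\begin{equation}\label{back2}
c^k=\rho_k^{-1}Qy+\sum_{l\ge k}\theta^{l-k+1}Q\G v^l-\sum_{l>k}\theta^{l-k}\pi^l .
\end{equation}
The essential point is that $\pi^k$ has cancelled. By~\eqref{green} and~\eqref{SQ}, the definition of $\xi^k$ becomes
\begin{equation}\label{back3}
\xi^k=\delta_k^{-1}\big(\f^k(x^k)-\f(y)\big)-\sum_{l>k}\theta^{l-k}\Delta v^l .
\end{equation}

Now fix $y\in\mathcal O(\f)$. Let $Z$ be the set of \emph{all} families $(\pi^k_n,v^k_n)_{k\ge0,\,n\in\Z}$ in $l^1\times V$ with $\lVert\pi^k_n\rVert\le\Lambda$ and $\lVert v^k_n\rVert\le2$. For $(\pi,v)\in Z$, define $x$, $c$ and $\xi$ by \eqref{back1}, \eqref{back2} and~\eqref{back3}. For the supremum norm over $k$ and $n$, the map $(\pi,v)\mapsto c$ is $C\theta$-Lipschitz. The map $(\pi,v)\mapsto\xi$ is $C(\theta+\varepsilon/\theta)$-Lipschitz, and $\lVert\xi\rVert_\infty\le C(\theta+\varepsilon/\theta)$. By Proposition~\ref{code}(a) and Lemma~\ref{radial}, we can fix $\theta$ and then take $\varepsilon$ so small that
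\[
A_y(\pi,v)=\big(\pi^k(c_n),\,R_1(0,\xi^k_n,b^k(c_n))\big)_{k,n}
\]
is a well-defined $\frac12$-contraction of $Z$.

Every chain with limit $y$ gives a fixed point of $A_y$, from which it is recovered by \eqref{back1} and~\eqref{back2}. Conversely, a fixed point gives a family that satisfies \eqref{C1}, \eqref{C2} and~\eqref{C4}. It satisfies~\eqref{C3} as well, because $v^k_n\in N_1(\xi^k_n)$. So there is exactly one chain with limit $y$. All the series involved converge uniformly, so $A_y(\pi,v)$ is continuous in $(y,\pi,v)$ for the product topologies. By Lemma~\ref{fpt}, the chain depends continuously on $y$. This proves the claim.

\emph{Step 3: chains have free parameters that do not depend on $\f$.} Let
\begin{gather*}
\mathcal P=\{x\in X^{\Z}:\lVert(Lx)_n\rVert<\delta_0\text{ for all }n\},\\
\mathcal M=\mathcal P\times H^{\Z}\times(B_V)^{\N_0\times\Z}.
\end{gather*}
Take a chain. Since $\f^0=0$, condition~\eqref{C3} for $k=0$ says that $x^0\in\mathcal P$. Put $d_n=d(c_n)$. By~\eqref{C3} and~\eqref{err}, we have $v^k_n\in N_\theta(\zeta^k_n+\nu^k_n)$. In view of~\eqref{noise}, there is a unique $g^k_n\in B_V$ with
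\begin{equation}\label{forw}
v^k_n=R_\theta\big(\sigma(\zeta^k_n),\,\zeta^k_n+\nu^k_n,\,g^k_n\big).
\end{equation}
We claim that the continuous map $\mathcal X(\f)\to\mathcal M$ which sends a chain to $(x^0,d,g)$ is a homeomorphism.

Let $(x^0,d,g)\in\mathcal M$ be given. We construct a chain with these data by induction. Suppose that $x^0,\ldots,x^k$ and $b^0,\ldots,b^{k-1}$ have been found, and that~\eqref{C3} holds at level $k$.
\begin{enumerate}
\item Condition~\eqref{C2} forces $a^l(c_n)=\rho_l^{-1}Qx^l_n$ for $l\le k$. By Proposition~\ref{code}(c), this determines $\pi^k_n$ for every $n$, and $\lVert\pi^k\rVert_\infty\le\Lambda$.
\item Use~\eqref{C1} to regard $x^{k+1}$ and $\nu^k$ as functions of an unknown $v^k$ with $\lVert v^k\rVert_\infty\le2$. Then~\eqref{noise} holds, and $\nu^k$ is $C\varepsilon$-Lipschitz in $v^k$. The Lipschitz constant of $R_\theta$ depends only on $\theta$ and $\lVert\Delta\rVert$. So for small $\varepsilon$ the right-hand side of~\eqref{forw} is a $\frac12$-contraction in $v^k$. This determines $v^k\in(2B_V)^{\Z}$ and $x^{k+1}$. By~\eqref{err}, condition~\eqref{C3} holds at level $k+1$.
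\item We now have $\lVert\xi^k\rVert_\infty\le1/2$, and $v^k_n\in N_1(\xi^k_n)$ by~\eqref{C3} at level $k$. Hence~\eqref{C4} determines $b^k_n\in B_V$.
\end{enumerate}
When the induction is complete, Proposition~\ref{code}(b) gives for each $n$ a unique $c_n\in\mathcal C$ with
\[
a^k(c_n)=\rho_k^{-1}Qx^k_n,\qquad b^k(c_n)=b^k_n,\qquad d(c_n)=d_n .
\]
By Proposition~\ref{code}(c), $\pi^k(c_n)$ is the vector $\pi^k_n$ used above. We have therefore obtained a chain with the given data. Every step was forced, so this chain is unique. Every step is continuous in $(x^0,d,g)$, by Lemmas~\ref{radial} and~\ref{fpt} and Proposition~\ref{code}. This proves the claim.

\emph{Step 4: conclusion.} Apply Steps 2 and 3 to $\f$ and to the zero perturbation, with the same $\delta$. We obtain homeomorphisms
\[
\mathcal O(\f)\to\mathcal X(\f)\to\mathcal M\to\mathcal X(0)\to\mathcal O(0).
\]
Let $\mathbf h$ be their composition. The chains of $y$ and of $\mathbf h(y)$ have the same $x^0$. So~\eqref{dist} gives $\lVert\mathbf h(y)-y\rVert_\infty\le K\delta$ with $K=2C\theta^{-2}$. Finally, $L$, $\G$ and $\bS$ commute with the shift, and all the other maps in the construction, except $\f$, act in the same way at every time $n$. Hence each of the four homeomorphisms commutes with every power of the shift that preserves $(f_n)$.
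\end{proof}

\begin{remark}
Separability is used to construct $Q$ in Lemma~\ref{alt} and $\Psi$ in Lemma~\ref{cover}. We do not know whether Theorem~\ref{main} holds on nonseparable spaces, or with $T$ replaced by an arbitrary sequence of operators with the shadowing property. We do not claim that the conjugacies are unique or uniformly continuous.
\end{remark}

\section{Applications}\label{App}
\subsection{A characterization of strong structural stability}
An operator $T$ is \emph{topologically stable} if for each $\varepsilon>0$ there is $\delta>0$ with the following property: for every homeomorphism $F$ of $X$ with $\lVert F-T\rVert_{\sup}\le\delta$, there is a continuous map $h$ with $h\circ F=T\circ h$ and $\lVert h-\Id\rVert_{\sup}\le\varepsilon$.

\begin{theorem}\label{equiv}
For an invertible bounded operator $T$ on a separable complex Banach space, the following statements are equivalent:
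\begin{enumerate}
\item $T$ is strongly structurally stable;
\item $T$ has the shadowing property;
\item $T$ is topologically stable;
\item $\lambda-T$ is onto whenever $\lvert\lambda\rvert=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{main} gives (2)$\Rightarrow$(1). On every complex Banach space, (1)$\Rightarrow$(2) by~\cite[Theorem 3.1]{MTST}, and (2), (3) and (4) are equivalent by~\cite[Theorem 3.2]{DP}.
\end{proof}

\begin{corollary}
Let $X$ be a separable complex Banach space.
\begin{enumerate}
\item The strongly structurally stable operators on $X$ form an open set in the operator norm.
\item If $T$ is strongly structurally stable and $Y$ is a closed subspace with $TY=Y$, then the operator induced on $X/Y$ is strongly structurally stable.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (4) of Theorem~\ref{equiv} is open and passes to quotients.
\end{proof}

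The sufficient condition for strong structural stability given in~\cite{MTST} is \emph{pseudo-hyperbolicity}. It asks for a bounded operator $P$ such that $\lVert T^nP\rVert$ and $\lVert T^{-n}(\Id-P)\rVert$ decay exponentially as $n\to\infty$. Every generalized hyperbolic operator has this property. It turns out not to be necessary.

\begin{corollary}
For $1<p<\infty$, $p\ne2$, there is a strongly structurally stable operator on the complex space $l^p$ which is not pseudo-hyperbolic.
\end{corollary}

\begin{proof}
By~\cite[Theorem 3.9]{MTST}, there is an invertible operator on $l^p$ which has the shadowing property and is not pseudo-hyperbolic. Apply Theorem~\ref{main}.
\end{proof}

\subsection{A Grobman--Hartman theorem without hyperbolicity}
We finish with the local form of Theorem~\ref{main}.

\begin{theorem}
Let $X$ be a separable Banach space. Let $F$ be a $C^1$ map from a neighbourhood of $0\in X$ into $X$, with $F(0)=0$. Suppose that $T=d_0F$ is invertible and has the shadowing property. Then there is a homeomorphism $h$ of $X$ such that $h(0)=0$ and $h\circ F=T\circ h$ near $0$.
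\end{theorem}

\begin{proof}
Let $\varepsilon$ be given by Theorem~\ref{main}. Choose a closed ball about $0$ on which $F-T$ is $\varepsilon/2$-Lipschitz. Let $r$ be the radial retraction onto this ball; it is $2$-Lipschitz. Then $f=(F-T)\circ r$ is bounded and $\varepsilon$-Lipschitz, and $T+f=F$ on the ball. Theorem~\ref{main} gives a homeomorphism $\tilde h$ with $\tilde h\circ(T+f)=T\circ\tilde h$. Since $f(0)=0$, the vector $\tilde h(0)$ is fixed by $T$. Hence $h=\tilde h-\tilde h(0)$ has the required properties.
\end{proof}

\end{document}
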